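\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{dsfont}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\one{\mathds1}
\def\d{\mathrm d}
\def\Poi{\operatorname{Poi}}
\def\dKR{d_{\mathrm{KR}}}

\begin{document}

\title{Maximum gap in complex Ginibre matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, elementary proof of the Poisson approximation theorem of Lopatto and Otto for the largest bulk gaps of complex Ginibre matrices, with the same metric and the same rate.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The extreme spacings of a random matrix are created by rare local configurations of eigenvalues. To understand them, one must estimate the probability of such a configuration and show that its occurrences in different parts of the spectrum are almost independent, even though the eigenvalues interact at long range.

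For one-dimensional spectra, this has been done in many cases. Ben Arous and Bourgade \cite{BB13} found the size of the largest gaps of the Gaussian and circular unitary ensembles, and Feng and Wei \cite{FW18} found their fluctuations. There are extensions to Wigner matrices \cite{B22,LLM20} and to unitary-invariant ensembles \cite{C26}.

The basic model with a two-dimensional spectrum is the complex Ginibre ensemble \cite{G65}. Lopatto and Otto \cite{LO25} proved that its unusually isolated bulk eigenvalues form a Poisson process up to an error $O(n^{\epsilon-1/16})$ in the Kantorovich--Rubinstein distance. They deduced that the largest nearest-neighbor distance in the bulk is asymptotic to $(4\log n)^{1/4}$ when the entries have variance one. In this paper, we prove their theorem using only linear algebra, a telescoping sum, and the basic properties of determinantal processes.

\subsection{Proof ideas}
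The proof in \cite{LO25} follows Otto's treatment of the infinite Ginibre process \cite{O25}. It uses Stein's method in the form of \cite{BSY22}, which calls for a coupling of the process of isolated eigenvalues with its Palm version. That coupling is built from stochastic domination, negative association, and Strassen's theorem, and much of the work goes into estimating the set on which the coupled processes differ. We need none of these tools. Our argument has three parts.

First, the law of a determinantal process is an affine function of its kernel along every rank-one direction, and the slope is a difference of two probability measures. Hence the law is Lipschitz in the kernel, from the trace norm to total variation (Lemma~\ref{l:trace}). Making two regions independent amounts to deleting two off-diagonal blocks of the kernel. For bulk regions at distance $\log n$, these blocks are smaller than any power of $n$. This one estimate accounts for all long-range dependence.

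Second, because this estimate holds in total variation, it applies to arbitrary functions of the configuration. We can therefore cut the bulk into unit squares, each containing at most one isolated eigenvalue, and replace their contents by Poisson processes one square at a time (Lemma~\ref{l:swap}).

Third, we need the probability that a disk is empty or nearly empty. We read it off from the eigenvalues of the kernel restricted to the disk (Lemma~\ref{l:disk}). This single lemma takes the place of the Schur complement comparison, the decomposition into annuli, and the further Palm couplings used for this purpose in \cite{LO25}.

\subsection{Related works}
Moreillon \cite{M26} recently proved that the largest bulk gap has Gumbel fluctuations. His proof takes the theorem of \cite{LO25} as an input, and needs it for every value $\kappa>0$ of the intensity parameter. The revised version of \cite{LO25} states it for $\kappa>1$; our proof covers all $\kappa>0$. A comparison of finite and infinite Fredholm determinants, in the spirit of Lemma~\ref{l:disk}, also appears in \cite{M26}.

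Several of our ingredients have precedents. Lemma~\ref{l:trace} is the point process counterpart of a trace distance bound for free-fermionic states due to Bittel, Mele, Eisert, and Leone \cite[Theorem 1]{BMEL24}, who also differentiate along a path. We give a direct proof with determinants. See \cite{MM15} for a related comparison of point counts, and \cite{P18} for other mixing bounds for determinantal processes. The bound in Lemma~\ref{l:swap} has the form familiar from the Chen--Stein method \cite{AGG89,S05,CX11}, and its proof is Lindeberg's replacement argument. The spectrum \eqref{e:lambda} is the operator form of Kostlan's theorem \cite{K92}. Lemma~\ref{l:H} is classical (see \cite[Proposition 7.2.1]{HKPV09}), and we include its short proof. Finally, the idea of excluding nearby isolated eigenvalues with two disjoint disks, one half as wide as the other, is taken from \cite{LO25} (see also \cite{O25}). It is the source of the exponent $1/16$.

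\section{Model and main results}\label{sec:model}

A point process will mean a random finite counting measure on $\C$, and we identify a counting measure without multiple points with its support. We write $|\omega|$ for the number of points of a configuration $\omega$, and $\omega\cap A$ for its restriction to $A$. All subsets of $\C$ are Borel, $|A|$ is the area of $A$, and $B_r(z)$ is the closed disk with center $z$ and radius $r$.

A point process is \emph{determinantal with kernel $M$} if, for every $k$, its $k$-point correlation function with respect to Lebesgue measure is $\det(M(z_i,z_j))_{i,j=1}^k$. Let $\xi_n$ be the set of eigenvalues of an $n\times n$ matrix with independent standard complex Gaussian entries. By \cite{G65} (see \cite[Theorem 4.3.10]{HKPV09}), it is determinantal with kernel
\[
K_n(z,w)=\sum_{k=1}^n\varphi_k(z)\overline{\varphi_k(w)},\qquad \varphi_k(z)=\frac{z^{k-1}e^{-|z|^2/2}}{\sqrt{\pi(k-1)!}}.
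\]
The functions $\varphi_k$ are orthonormal in $L^2(\C)$. Put $\rho_n(z)=K_n(z,z)$. The \emph{reduced Palm process} $\xi_n^{z!}$ is the determinantal process with the projection kernel
\begin{equation}\label{e:palmkernel}
K_n^z(x,y)=K_n(x,y)-\frac{K_n(x,z)K_n(z,y)}{\rho_n(z)}.
\end{equation}
By \cite[Theorem 1.7]{ST03}, it satisfies, for measurable $f\ge0$,
\begin{equation}\label{e:campbell}
\E\sum_{z\in\xi_n}f(z,\xi_n\setminus\{z\})=\int_\C\E\big[f(z,\xi_n^{z!})\big]\rho_n(z)\,\d z.
\end{equation}

Given $\kappa>0$, set
\[
\theta_n(z,r)=n\rho_n(z)\,\P\big(\xi_n^{z!}(B_r(z))=0\big),\qquad r_n(z)=\inf\{r>0:\theta_n(z,r)\le\kappa\}.
\]
We call an eigenvalue $z$ \emph{isolated} if $B_{r_n(z)}(z)$ contains no other eigenvalue. The process studied in \cite{LO25} is
\[
\Xi_n=\sum_{z\in\xi_n\cap B_{\sqrt n}(0)}\one\{z\text{ is isolated}\}\,\delta_{z/\sqrt n}.
\]
Let $L_n=\E[\Xi_n]$ be its intensity measure, and let $\zeta_\kappa$ be a Poisson process with the same intensity measure.

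The Kantorovich--Rubinstein distance between point processes $\nu$ and $\nu'$ is
\[
\dKR(\nu,\nu')=\sup_h\big|\E[h(\nu)]-\E[h(\nu')]\big|,
\]
where $h$ ranges over the measurable real functions with $|h(\omega)-h(\omega')|\le\sup_A|\omega(A)-\omega'(A)|$ for all configurations $\omega,\omega'$. Every such $h$ satisfies
\begin{equation}\label{e:lip}
|h(\omega+\omega')-h(\omega')|\le|\omega|.
\end{equation}

The following statements are Theorem 1 and Corollary 2 of \cite{LO25}. We prove them in Section~\ref{sec:proofs}.

\begin{theorem}\label{th}
Let $s\in(0,1)$, $\epsilon>0$, and $\kappa>0$. There is a constant $C=C(s,\epsilon,\kappa)$ such that, for every $B\subset B_s(0)$ and every $n\in\mathbb N$,
\begin{equation}\label{e:KR}
\dKR(\Xi_n\cap B,\zeta_\kappa\cap B)\le Cn^{\epsilon-1/16}.
\end{equation}
Moreover,
\begin{equation}\label{e:radius}
\lim_{n\to\infty}\ \sup_{|z|\le s\sqrt n}\Big|\frac{r_n(z)^4}{4\log n}-1\Big|=0.
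\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $|B|>0$ and $\sup_{z\in B}|z|<1$, and let
\[
G_n=\max_{z\in\xi_n\cap\sqrt nB}\ \min_{w\in\xi_n\setminus\{z\}}|z-w|,
\]
with $\max\varnothing=0$. Then $G_n^4/(4\log n)\to1$ in probability.
\end{corollary}

From now on $s$ and $\kappa$ are fixed. Constants, $o(1)$ terms, and the meaning of ``large $n$'' may depend on them, but never on $B$ or on the position of a point or disk. We work inside the disk
\[
D=B_{\sigma\sqrt n}(0),\qquad \sigma=(1+s)/2.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels of finite rank}
We identify a kernel $M$ with its integral operator on $L^2(\C)$. We write $\|M\|_1$ for the trace norm, $M_A=\one_AM\one_A$ for the restriction to $A$, and $uv^*$ for the kernel $u(z)\overline{v(w)}$. Call $M$ \emph{admissible} if it is Hermitian, has finite rank, and satisfies $0\le M\le I$.

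Every admissible $M$ is the kernel of a determinantal process $\eta_M$, and $|\eta_M|$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues $\mu_k$ of $M$ \cite[Theorems 4.5.3 and 4.5.5]{HKPV09}. Thus, with $0^0=1$,
\begin{equation}\label{e:gf}
\E\big[t^{|\eta_M|}\big]=\prod_k\big(1-(1-t)\mu_k\big)=\det\big(I-(1-t)M\big),\qquad 0\le t\le1.
\end{equation}

By inclusion--exclusion, a bounded measurable function of finite subsets of $\C$ can be written as $f(\omega)=\sum_{\alpha\subset\omega}\hat f(\alpha)$, where $\hat f(\alpha)=\sum_{\gamma\subset\alpha}(-1)^{|\alpha\setminus\gamma|}f(\gamma)$. Taking expectations gives, for any $d\ge\operatorname{rank}M$,
\begin{equation}\label{e:expansion}
\E[f(\eta_M)]=\sum_{k=0}^d\frac1{k!}\int_{\C^k}\hat f(\{z_1,\dots,z_k\})\det\big(M(z_i,z_j)\big)_{i,j=1}^k\,\d z_1\cdots\d z_k.
\end{equation}
In particular, the kernel determines the law.

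The restriction $\eta_M\cap A$ has kernel $M_A$. If $U$ and $V$ are disjoint, then the union of \emph{independent} copies of $\eta_M\cap U$ and $\eta_M\cap V$ has kernel $M_U+M_V$, because block diagonal determinants factor. We also have
\begin{equation}\label{e:fischer}
\E\big[t^{\eta_M(U\cup V)}\big]\le\E\big[t^{\eta_M(U)}\big]\,\E\big[t^{\eta_M(V)}\big],\qquad 0<t\le1.
\end{equation}
Indeed, Fischer's inequality \cite[Theorem 7.8.5]{HJ13} says that the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks. Apply it to $I-(1-t)M_{U\cup V}$ on the finite-dimensional space $\one_U\operatorname{ran}M\oplus\one_V\operatorname{ran}M$, and use \eqref{e:gf}.

\subsection{Infinite Ginibre kernel}
Let
\[
K(z,w)=\sum_{k=1}^\infty\varphi_k(z)\overline{\varphi_k(w)}=\frac1\pi e^{-|z-w|^2/2+\mathrm i\operatorname{Im}(z\bar w)},
\]
and let $\Poi(x)$ denote a Poisson variable with mean $x$. The kernel $K-K_n$ is positive semidefinite, and its value at $(z,z)$ is $\pi^{-1}\P(\Poi(|z|^2)\ge n)$. For $z\in D$, Chernoff's bound shows that this probability is at most $(\sigma^2e^{1-\sigma^2})^n=e^{-cn}$, where $c=c(s)>0$. By the Cauchy--Schwarz inequality,
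\begin{equation}\label{e:close}
|K(z,w)-K_n(z,w)|\le\pi^{-1}e^{-cn},\qquad z,w\in D.
\end{equation}

The $\varphi_k$ remain orthogonal on $\Delta=B_a(0)$, so the nonzero eigenvalues of $K_\Delta$, in decreasing order, are
\begin{equation}\label{e:lambda}
\lambda_k=\lambda_k(a)=\int_{B_a(0)}|\varphi_k(z)|^2\,\d z=\P\big(\Poi(a^2)\ge k\big),\qquad k\ge1.
\end{equation}
The same holds for every disk $\Delta$ of radius $a$, since translating both arguments of $K$ by $b$ conjugates it by the unimodular function $e^{\mathrm i\operatorname{Im}(z\bar b)}$. Note that
\begin{equation}\label{e:lambdafacts}
\sum_k\lambda_k=a^2,\qquad 1-\lambda_k\ge e^{-a^2}.
\end{equation}

\begin{lemma}\label{l:H}
Let $H(a)=\prod_{k\ge1}(1-\lambda_k(a))$. Then $\log H(a)=-a^4/4+O(a^2\log a)$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Put $x=a^2$ and $q_j=e^{-x}x^j/j!$, so that $1-\lambda_{j+1}=q_0+\dots+q_j$. For $0\le j\le x$, this sum lies between $q_j$ and $(x+1)q_j$, and Stirling's formula gives
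\[
\log(1-\lambda_{j+1})=-x\,\psi(j/x)+O(\log x),\qquad\psi(u)=1-u+u\log u.
\]
The function $\psi$ decreases from $1$ to $0$ on $[0,1]$ and has integral $1/4$, so these terms sum to $-x^2/4+O(x\log x)$. For $j>x$ and large $x$, the central limit theorem gives $\lambda_{j+1}\le2/3$, and hence $|\log(1-\lambda_{j+1})|\le3\lambda_{j+1}$. By \eqref{e:lambdafacts}, these terms contribute $O(x)$.
\end{proof}

\section{Auxiliary statements}\label{sec:aux}

Our first two lemmas are not specific to the Ginibre ensemble.

\begin{lemma}\label{l:trace}
If $M$ and $M'$ are admissible and $f$ is measurable with $|f|\le1$, then
\[
\big|\E[f(\eta_M)]-\E[f(\eta_{M'})]\big|\le2\|M-M'\|_1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H=\operatorname{ran}M+\operatorname{ran}M'$ and $d=\dim\mathcal H$. The right side of \eqref{e:expansion} defines a polynomial $\Phi$ on the space of Hermitian operators on $\mathcal H$, and $|\Phi|\le1$ at admissible operators.

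Fix an admissible $T$ on $\mathcal H$ and a unit vector $u\in\mathcal H$, and put $T_0=(I-uu^*)T(I-uu^*)$. Both $T_0$ and $T_0+uu^*$ are admissible, and
\[
T=T_0+uv^*+vu^*,\qquad v=Tu-\tfrac12\langle Tu,u\rangle u.
\]
For a square matrix $S$, a column vector $x$, and $t\in\R$, we have
\[
\det(S+txx^*)-\det S=-t\det\begin{pmatrix}S&x\\x^*&0\end{pmatrix}.
\]
By row and column operations, the right side is unchanged when $xy^*+yx^*$ is added to $S$, for any vector $y$. We use this in each term of \eqref{e:expansion}, with $S=(T_0(z_i,z_j))$, $x=(u(z_i))$, and $y=(v(z_i))$, and obtain
\[
\Phi(T+tuu^*)-\Phi(T)=t\big(\Phi(T_0+uu^*)-\Phi(T_0)\big).
\]
So the derivative of $\Phi$ at $T$ in the direction $uu^*$ has absolute value at most $2$.

By the spectral theorem, $M'-M=\sum_jb_ju_ju_j^*$ with unit vectors $u_j\in\mathcal H$ and $\sum_j|b_j|=\|M-M'\|_1$. The derivative of $\Phi$ in the direction $M'-M$ is therefore at most $2\|M-M'\|_1$ in absolute value at every admissible $T$. The segment from $M$ to $M'$ consists of admissible operators, and integrating along it proves the lemma.
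\end{proof}

\begin{lemma}\label{l:swap}
Let $X_1,\dots,X_m$ be point processes with $|X_i|\le1$, and let $p_i=\E|X_i|$. For each $i$, choose $N_i\subset\{1,\dots,i-1\}$ and set
\[
F_i=\sum_{j<i,\ j\notin N_i}X_j,\qquad\beta_i=\sup_{|f|\le1}\big|\E[f(X_i,F_i)]-\E[f(X_i',F_i)]\big|,
\]
where $f$ is measurable and $X_i'$ is a copy of $X_i$ independent of $(X_1,\dots,X_m)$. If $\zeta$ is a Poisson process with intensity measure $\sum_i\E[X_i]$, then
\[
\dKR\Big(\sum_{i=1}^mX_i,\zeta\Big)\le\sum_{i=1}^m\Big(\beta_i+2p_i^2+2\sum_{j\in N_i}\big(p_ip_j+\E\big[|X_i||X_j|\big]\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_m$ be Poisson processes with intensity measures $\E[X_1],\dots,\E[X_m]$, independent of each other and of everything else. The processes $W_i=\sum_{j\le i}X_j+\sum_{j>i}Z_j$ interpolate between $W_0$, which has the law of $\zeta$, and $W_m=\sum_jX_j$. It suffices to bound $|\E[h(W_i)]-\E[h(W_{i-1})]|$ by the $i$-th summand, for every $h$ satisfying \eqref{e:lip}.

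Fix $i$, and put
\[
Y=\sum_{j\in N_i}X_j,\qquad R=F_i+\sum_{j>i}Z_j,\qquad g(\omega,\omega')=h(\omega+\omega')-h(\omega').
\]
Then $|g(\omega,\omega')|\le|\omega|$ and
\[
h(W_i)-h(W_{i-1})=g(X_i,Y+R)-g(Z_i,Y+R).
\]

We first delete $Y$ from both terms on the right. Since $|g(\omega,Y+R)-g(\omega,R)|\le2|\omega||Y|$, this changes the expectation by at most $2\E[|X_i||Y|]+2p_i\E|Y|$. Next, conditioning on the $Z_j$ gives $|\E[g(X_i,R)]-\E[g(X_i',R)]|\le\beta_i$.

It remains to compare $X_i'$ with $Z_i$. Both are independent of $R$, and $g(\cdot,R)$ vanishes at the empty configuration. On one-point configurations, the law of $Z_i$ is $e^{-p_i}$ times the law of $X_i'$. Therefore
\[
\big|\E[g(X_i',R)]-\E[g(Z_i,R)]\big|\le(1-e^{-p_i})p_i+\E\big[|Z_i|\one\{|Z_i|\ge2\}\big]=2p_i(1-e^{-p_i})\le2p_i^2.
\]
Adding the three errors gives the claim.
\end{proof}

We now return to $\xi_n$ and estimate the probability that a disk is nearly empty.

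\begin{lemma}\label{l:disk}
For large $n$, every disk $\Delta=B_a(z)\subset D$ with $0<a\le\log n$, and every $t\in[0,e^{-a^2}]$, we have
\[
H(a)\le\E\big[t^{\xi_n(\Delta)}\big]\le e^{2a^2}H(a),\qquad H(a)\le\P\big(\xi_n^{z!}(\Delta)=0\big)\le e^{3a^2}H(a).
\]
\end{lemma}

\begin{proof}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $(K_n)_\Delta$, padded with zeros. Since $K_n\le K$, the min--max principle gives $\mu_k\le\lambda_k$. Taking traces and using \eqref{e:close} gives $\sum_k(\lambda_k-\mu_k)\le a^2e^{-cn}$. By \eqref{e:gf} and \eqref{e:lambdafacts},
\[
1\le\frac{\E[t^{\xi_n(\Delta)}]}{H(a)}=\prod_{k\ge1}\Big(1+\frac{\lambda_k-\mu_k+t\mu_k}{1-\lambda_k}\Big)\le\exp\big(e^{a^2}a^2(e^{-cn}+t)\big)\le e^{2a^2},
\]
provided that $cn\ge(\log n)^2$. This is the first claim.

By \eqref{e:palmkernel}, $(K_n^z)_\Delta$ is obtained from $(K_n)_\Delta$ by subtracting a positive operator of rank one. By interlacing, its $k$-th eigenvalue lies in $[\mu_{k+1},\mu_k]$. Using \eqref{e:gf} and $1-\mu_1\ge e^{-a^2}$, we get
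\[
\prod_{k\ge1}(1-\mu_k)\le\P\big(\xi_n^{z!}(\Delta)=0\big)\le\prod_{k\ge2}(1-\mu_k)\le e^{a^2}\prod_{k\ge1}(1-\mu_k).
\]
The second claim now follows from the first with $t=0$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th}]
\emph{The radius.} Fix $\delta\in(0,1)$ and let $a_\pm=(4(1\pm\delta)\log n)^{1/4}$. By \eqref{e:close}, Lemma~\ref{l:H}, and Lemma~\ref{l:disk},
\begin{equation}\label{e:theta}
\theta_n(z,a_\pm)=n^{\mp\delta+o(1)}\qquad\text{uniformly for }|z|\le s\sqrt n.
\end{equation}
Since $\theta_n(z,\cdot)$ is nonincreasing, we have $a_-\le r_n(z)\le a_+$ for all such $z$ once $n$ is large. As $\delta$ is arbitrary, this proves \eqref{e:radius}.

The function $\theta_n(z,\cdot)$ is also continuous, because $\xi_n^{z!}$ almost surely has no point on a given circle. So for large $n$ we have $\theta_n(z,r_n(z))=\kappa$ whenever $|z|\le s\sqrt n$, and \eqref{e:campbell} gives
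\begin{equation}\label{e:intensity}
L_n(A)=\kappa|A|,\qquad A\subset B_s(0).
\end{equation}

\smallskip
\emph{The squares.} By \eqref{e:lip}, the left side of \eqref{e:KR} is at most $2L_n(B)\le2n$, so we may assume that $n$ is large. Partition $\C$ into a grid of half-open unit squares. Let $Q_1,\dots,Q_m$ be those that meet $B_{s\sqrt n}(0)$, and let $w_1,\dots,w_m$ be their centers. Put
\[
\ell=\log n,\qquad a=\inf_{|z|\le s\sqrt n}r_n(z)-2.
\]
By \eqref{e:radius}, we have $a^4=(4+o(1))\log n$, and $r_n(z)\le\ell-1$ for $|z|\le s\sqrt n$. Also, $B_\ell(w_i)\subset D$ for every $i$, and $m\le|D|\le\pi n$.

Let $X_i$ be the restriction of $\Xi_n$ to $B\cap n^{-1/2}Q_i$, so that $\sum_iX_i=\Xi_n\cap B$. Each $X_i$ is a function of $\xi_n\cap B_\ell(w_i)$. Isolated eigenvalues in $\sqrt nB$ are more than $a+2$ apart, so $|X_i|\le1$. By \eqref{e:intensity}, $p_i\le\kappa/n$. We apply Lemma~\ref{l:swap} with
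\[
N_i=\{j<i:|w_i-w_j|\le3\ell\},
\]
which has $O(\ell^2)$ elements. We must bound $\beta_i$ and $\E[|X_i||X_j|]$.

\smallskip
\emph{Distant squares.} Let $U=B_\ell(w_i)$ and $V=D\setminus B_{2\ell}(w_i)$. Then $X_i$ is a function of $\xi_n\cap U$, and $F_i$ is a function of $\xi_n\cap V$. Thus $(X_i,F_i)$ is a function of the determinantal process with kernel $(K_n)_{U\cup V}$. The same function of the process with kernel $(K_n)_U+(K_n)_V$ has the law of $(X_i',F_i)$.

The two kernels differ by $T+T^*$, where $T=\one_UK_n\one_V$. Since $T$ has rank at most $n$, its trace norm is at most $\sqrt n$ times its Hilbert--Schmidt norm. The sets $U,V\subset D$ are at distance at least $\ell$, so Lemma~\ref{l:trace} and \eqref{e:close} yield
\begin{equation}\label{e:far}
\beta_i\le4\|T\|_1\le4\sqrt n\,|D|\sup_{U\times V}|K_n|\le4n^{3/2}\big(e^{-\ell^2/2}+e^{-cn}\big)\le n^{-2}.
\end{equation}

\smallskip
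\emph{Nearby squares.} Let $i\ne j$, and suppose that $|X_i|=|X_j|=1$. The two isolated eigenvalues lie within distance $1$ of $w_i$ and $w_j$, respectively, and each is more than $a+2$ away from every other eigenvalue. It follows that $|w_i-w_j|>a$, and that each of $B_a(w_i)$ and $B_a(w_j)$ contains only one eigenvalue.

So $\E[|X_i||X_j|]=0$ unless $|w_i-w_j|>a$. In that case the disks
\[
\Delta=B_a(w_i),\qquad\Delta'=B_{a/2}\Big(w_j+\frac a2\,\frac{w_j-w_i}{|w_j-w_i|}\Big)\subset B_a(w_j)
\]
are disjoint. Take $t=e^{-a^2}$. Markov's inequality, \eqref{e:fischer}, Lemma~\ref{l:disk}, and Lemma~\ref{l:H} give
\begin{equation}\label{e:near}
\begin{split}
\E\big[|X_i||X_j|\big]\le\P\big(\xi_n(\Delta\cup\Delta')\le2\big)&\le t^{-2}\,\E\big[t^{\xi_n(\Delta)}\big]\,\E\big[t^{\xi_n(\Delta')}\big]\\
&\le e^{5a^2}H(a)H(a/2)=n^{-1-1/16+o(1)}.
\end{split}
\end{equation}

Inserting \eqref{e:far} and \eqref{e:near} into Lemma~\ref{l:swap}, we conclude that
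\[
\dKR(\Xi_n\cap B,\zeta_\kappa\cap B)\le C\,n\,\ell^2\big(n^{-2}+n^{-17/16+o(1)}\big)=n^{-1/16+o(1)},
\]
uniformly in $B\subset B_s(0)$. This proves \eqref{e:KR}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Choose $s<1$ with $B\subset B_s(0)$, fix $\delta\in(0,1)$, and let $a_\pm$ be as above. By a union bound, \eqref{e:campbell}, and \eqref{e:theta},
\[
\P(G_n>a_+)\le\frac1n\int_{\sqrt nB}\theta_n(z,a_+)\,\d z=|B|\,n^{-\delta+o(1)}\to0.
\]
For the lower bound, fix $\kappa>0$. For large $n$ we have $r_n\ge a_-$ on $\sqrt nB$, so $G_n\le a_-$ implies $\Xi_n(B)=0$. Applying \eqref{e:KR} to the test function $h(\omega)=\min(|\omega|,1)$ and using \eqref{e:intensity}, we obtain
\[
\limsup_{n\to\infty}\P(G_n\le a_-)\le\lim_{n\to\infty}\P(\Xi_n(B)=0)=e^{-\kappa|B|}.
\]
Letting $\kappa\to\infty$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG89}
R.~Arratia, L.~Goldstein, and L.~Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. \textbf{17} (1989), 9--25.

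\bibitem{BB13}
G.~Ben~Arous and P.~Bourgade, \emph{Extreme gaps between eigenvalues of random matrices}, Ann. Probab. \textbf{41} (2013), 2648--2681.

\bibitem{BMEL24}
L.~Bittel, A.~A. Mele, J.~Eisert, and L.~Leone, \emph{Optimal trace-distance bounds for free-fermionic states: Testing and improved tomography}, arXiv:2409.17953.

\bibitem{BSY22}
O.~Bobrowski, M.~Schulte, and D.~Yogeshwaran, \emph{Poisson process approximation under stabilization and Palm coupling}, Ann. H. Lebesgue \textbf{5} (2022), 1489--1534.

\bibitem{B22}
P.~Bourgade, \emph{Extreme gaps between eigenvalues of Wigner matrices}, J. Eur. Math. Soc. \textbf{24} (2022), 2823--2873.

\bibitem{C26}
C.~Charlier, \emph{Largest gaps between bulk eigenvalues of unitary-invariant random Hermitian matrices}, arXiv:2602.07524.

\bibitem{CX11}
L.~H.~Y. Chen and A.~Xia, \emph{Poisson process approximation for dependent superposition of point processes}, Bernoulli \textbf{17} (2011), 530--544.

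\bibitem{FW18}
R.~Feng and D.~Wei, \emph{Large gaps of CUE and GUE}, arXiv:1807.02149.

\bibitem{G65}
J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real matrices}, J. Math. Phys. \textbf{6} (1965), 440--449.

\bibitem{HJ13}
R.~A. Horn and C.~R. Johnson, \emph{Matrix analysis}, second ed., Cambridge University Press, 2013.

\bibitem{HKPV09}
J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, University Lecture Series, vol.~51, American Mathematical Society, 2009.

\bibitem{K92}
E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{LLM20}
B.~Landon, P.~Lopatto, and J.~Marcinek, \emph{Comparison theorem for some extremal eigenvalue statistics}, Ann. Probab. \textbf{48} (2020), 2894--2919.

\bibitem{LO25}
P.~Lopatto and M.~Otto, \emph{Maximum gap in complex Ginibre matrices}, arXiv:2501.04611.

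\bibitem{MM15}
E.~S. Meckes and M.~W. Meckes, \emph{Self-similarity in the circular unitary ensemble}, arXiv:1507.05876.

\bibitem{M26}
P.~Moreillon, \emph{Largest bulk gap of the complex Ginibre ensemble}, arXiv:2608.20101.

\bibitem{O25}
M.~Otto, \emph{Couplings and Poisson approximation for stabilising functionals of determinantal point processes}, Combin. Probab. Comput. \textbf{34} (2025), 635--648.

\bibitem{P18}
A.~Poinas, \emph{A bound of the $\beta$-mixing coefficient for point processes in terms of their intensity functions}, arXiv:1806.05910.

\bibitem{S05}
D.~Schuhmacher, \emph{Distance estimates for dependent superpositions of point processes}, Stochastic Process. Appl. \textbf{115} (2005), 1819--1837.

\bibitem{ST03}
T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes}, J. Funct. Anal. \textbf{205} (2003), 414--463.

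\end{thebibliography}

\end{document}
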